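\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The size Ramsey number of a clique versus a matching:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Javadi and Omidi determined the size Ramsey number $\hat R(K_n,tK_2)$ for all
$n$ and $t$, answering a question of Erd\H{o}s and Faudree. We give a
self-contained proof, about a page long, of their formula and of their more
general lower bounds. The main point is to run the greedy proof of Tur\'an's
theorem while counting only the edges outside a fixed perfect matching.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $e(F)$, $\alpha(F)$ and $\chi(F)$ for
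the number of edges, the independence number and the chromatic number of $F$,
and $tK_2$ for a matching with $t$ edges. The notation $F\to(G,H)$ means that
every red--blue colouring of the edges of $F$ contains a red $G$ or a blue
$H$. The \emph{size Ramsey number} $\hat R(G,H)$ is the least $e(F)$ with
$F\to(G,H)$.

For integers $n\ge2$ and $t\ge1$, let
\[
 \hat g(n,t)=\min\Big\{\sum_{i=1}^{l}\binom{n-2+x_i}{2}:\
 l,x_1,\dots,x_l\text{ positive integers},\ \sum_{i=1}^l x_i\ge 2t\Big\},
\]
and let $g(n,t)$ be the same minimum with all $x_i$ required to be
\emph{even}.

\paragraph{Previous results.}
Erd\H{o}s and Faudree \cite{EF} determined $\hat R(K_n,tK_2)$ for $n\ge4t-1$
and for $t=2$, and asked for its asymptotic value as $t\to\infty$. Javadi and
Omidi \cite[Theorems 2.1 and 2.2]{JO} solved the problem completely.

\begin{theorem}[Javadi and Omidi]\label{thm:main}
Let $n\ge2$ and $t\ge1$. Then
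\[
 \hat R(K_n,tK_2)=g(n,t).
\]
Moreover, let $G$ be a graph with $\chi(G)\ge n$, and let $H$ be a graph
without isolated vertices.
\begin{enumerate}
\item[\rm(a)] If $|V(H)|\ge 2t$, then $\hat R(G,H)\ge\hat g(n,t)$.
\item[\rm(b)] If $H$ contains $tK_2$, then $\hat R(G,H)\ge g(n,t)$.
\end{enumerate}
\end{theorem}

The proof in \cite{JO} is the only one we know of. Its difficulty lies in
passing from $\hat g$ to $g$. It first shows, by exchange arguments on optimal
sequences, that $g-\hat g\le(n-3)/2$ for $n\ge4$. It then takes a proper
colouring of the host graph that maximises the sum of the squares of the class
sizes. A stability analysis in five claims, using several recolouring
arguments, partitions the last colour classes into cliques, and one of these
cliques is shown to obstruct a perfect matching. The cases $n=2$ and $n=3$ are
treated separately.

\paragraph{What is new.}
Our contribution is a much shorter proof of all of Theorem~\ref{thm:main}. Both
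the estimate for $g-\hat g$ and the stability analysis are replaced by one
degree count, inequality~\eqref{eq:parity} below. We do not find cliques,
recolour vertices or distinguish values of $n$, and we use no outside result.
The same argument proves (b) under a weaker hypothesis on $H$
(Proposition~\ref{prop:ext}).

We keep three elementary devices from \cite{JO}: the form of the red--blue
colouring, the counting of edges between independent sets, and the rounding of
odd parts to even ones. The upper bound is the standard construction. The
minimum-degree greedy proof of Tur\'an's bound is classical; see, for example,
\cite{HR}. The statement of Lemma~\ref{lem:turan} can also be derived from
Tur\'an's theorem for connected graphs, due to Christophe et al.\ and to
Gitler and Valencia (see \cite{BJ,GV}), but we prove it directly.

\section{The proof}

\begin{lemma}\label{lem:turan}
Let $J$ be a graph on $2t$ vertices. There are $l\le\alpha(J)$ and nonnegative
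integers $x_1,\dots,x_l$ with sum $2t$ such that
\[
 e(J)\ge\sum_{i=1}^l\binom{x_i}{2}.
\]
If $J$ has a perfect matching, then all the $x_i$ can be taken to be even.
\end{lemma}

\begin{proof}
Choose a vertex of minimum degree and delete it together with its neighbours.
Repeat this in the remaining graph until no vertex is left. Suppose that there
are $l$ steps and that step $i$ deletes $x_i$ vertices, so that
$\sum x_i=2t$. The chosen vertices form an independent set, so
$l\le\alpha(J)$. Just before step $i$ the minimum degree is $x_i-1$. Hence
this step deletes at least $x_i(x_i-1)/2$ edges, which proves the first
assertion.

Now let $M$ be a perfect matching of $J$. Just before step $i$, every
remaining vertex lies on at least $x_i-2$ remaining edges \emph{outside $M$}.
Hence this step deletes at least $\lceil x_i(x_i-2)/2\rceil$ edges outside
$M$. The number of odd $x_i$ is even, say $2q$, and each of them gains $1/2$
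from the ceiling. Since $|M|=\sum x_i/2$, we obtain
\begin{equation}\label{eq:parity}
 e(J)\ \ge\ \sum_{i=1}^l\frac{x_i}{2}
      +\sum_{i=1}^l\Big\lceil\frac{x_i(x_i-2)}{2}\Big\rceil
 \ =\ \sum_{i=1}^l\binom{x_i}{2}+q .
\end{equation}
Split the odd $x_i$ into $q$ pairs, and replace each pair $a\le b$ by the even
numbers $a+1$ and $b-1$. Each replacement preserves $\sum x_i$ and adds
$a-(b-1)\le1$ to $\sum\binom{x_i}{2}$. By \eqref{eq:parity}, the new numbers
are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=n-2\ge0$.

\smallskip\noindent\emph{Lower bounds.}
Let $F\to(G,H)$. Remove sets $I_1,\dots,I_k$ from $F$ in turn, each a maximum
independent set of the graph remaining at that time (empty if nothing
remains). Let $S$ be the set of vertices left. Colour the edges inside $S$
blue and all other edges of $F$ red. The red graph has a proper colouring with
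the $n-1$ classes $I_1,\dots,I_k,S$, so it does not contain $G$. Thus there is
a blue $H$, and it lies in $S$ because $H$ has no isolated vertices.

Choose $2t$ vertices of this copy of $H$; in case (b), choose the vertices of
a matching with $t$ edges. Let $J$ be the subgraph of $F$ that they induce.
Take $x_1,\dots,x_l$ from Lemma~\ref{lem:turan}, all even in case (b).

The graph $J$ was still present when $I_j$ was chosen, so
$|I_j|\ge\alpha(J)\ge l$. By the maximality of $I_j$, every vertex of
$I_{j+1}\cup\dots\cup I_k\cup V(J)$ has a neighbour in $I_j$. So there are at
least $l$ edges between any two of the sets $I_j$, and at least $2t$ edges
between each $I_j$ and $V(J)$. Therefore
\[
 e(F)\ \ge\ l\binom k2+2tk+e(J)
 \ \ge\ \sum_{i=1}^l\left[\binom k2+kx_i+\binom{x_i}2\right]
 \ =\ \sum_{i=1}^l\binom{k+x_i}{2}.
\]
Discarding any terms with $x_i=0$, we get $e(F)\ge\hat g(n,t)$ in case (a) and
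$e(F)\ge g(n,t)$ in case (b). In particular, $\hat R(K_n,tK_2)\ge g(n,t)$.

\smallskip\noindent\emph{Upper bound.}
Take even numbers $x_1,\dots,x_l$ attaining $g(n,t)$. The disjoint union of
the cliques $K_{k+x_i}$ has $g(n,t)$ edges. Colour it with no red $K_n$, and
take a maximal blue matching. In the $i$th clique the unmatched vertices span
only red edges, so there are at most $k+1$ of them. Thus at least $x_i-1$ of
its vertices are matched, and by parity at least $x_i$ are. The matching
therefore has at least $\sum x_i/2\ge t$ edges. Hence
$\hat R(K_n,tK_2)\le g(n,t)$.
\end{proof}

\section{Two complements}

The proof of Theorem~\ref{thm:main} is complete. The answer to the question of
Erd\H{o}s and Faudree, first obtained in \cite{JO}, follows without further
computation.

\begin{corollary}
For every $n\ge2$,
\[
 \lim_{t\to\infty}\frac{\hat R(K_n,tK_2)}{t\,\hat R(K_n,K_2)}
 =\min_{s\in\{1,2,\dots\}}\frac{\binom{n+2s-2}{2}}{s\binom n2}.
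\]
\end{corollary}

\begin{proof}
The ratio $\binom{n+2s-2}{2}/s$ tends to infinity with $s$, so it attains its
minimum $m$ at some positive integer $s_0$. Each term $\binom{n-2+x_i}{2}$ in
the definition of $g(n,t)$ is at least $mx_i/2$, so $g(n,t)\ge mt$. Taking
$\lceil t/s_0\rceil$ parts equal to $2s_0$ gives $g(n,t)\le m(t+s_0)$. Now use
Theorem~\ref{thm:main} and $\hat R(K_n,K_2)=\binom n2$.
\end{proof}

Inequality \eqref{eq:parity} needs only that all degrees in $M$ are odd. This
gives a strengthening of Theorem~\ref{thm:main}(b). It applies, for instance,
to every connected $H$ with at least $2t$ vertices, whatever its matching
number.

\begin{proposition}\label{prop:ext}
Let $n\ge2$, $t\ge1$ and $\chi(G)\ge n$. If
$\sum_C\lfloor|V(C)|/2\rfloor\ge t$, where $C$ runs over the components of
$H$, then $\hat R(G,H)\ge g(n,t)$.
\end{proposition}

\begin{proof}
By pruning spanning trees of its components, we find in $H$ vertex-disjoint
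trees of even orders with $2t$ vertices in total. Pair up the vertices within
each tree, and take the symmetric difference of the edge sets of the paths
joining the pairs. This gives a subgraph $M$ of $H$ on $2t$ vertices in which
every degree $d_M(u)$ is odd.

Run the proof of the lower bound with $J$ induced by the vertices of a blue
copy of $M$. We only need to check that $e(J)\ge\sum\binom{x_i}{2}+q$ still
holds in the proof of Lemma~\ref{lem:turan}. Let $X_i$ be the set of vertices
deleted at step $i$. This step deletes at least $\lceil y_i/2\rceil$ edges
outside $M$, where
\[
 y_i=x_i(x_i-1)-\sum_{u\in X_i}d_M(u)\equiv x_i\pmod 2 .
\]
Thus $e(J)\ge e(M)+\sum y_i/2+q=\sum\binom{x_i}{2}+q$, as required.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BJ}
N.~Bougard and G.~Joret, Tur\'an's theorem and $k$-connected graphs,
\emph{J. Graph Theory} 58 (2008), 1--13.

\bibitem{EF}
P.~Erd\H{o}s and R.~J.~Faudree, Size Ramsey numbers involving matchings, in
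\emph{Finite and Infinite Sets (Eger, 1981)}, Colloq. Math. Soc. J\'anos
Bolyai 37 (1984), 247--264.

\bibitem{GV}
I.~Gitler and C.~E.~Valencia, On bounds for some graph invariants,
arXiv:math/0510387.

\bibitem{HR}
M.~M.~Halld\'orsson and J.~Radhakrishnan, Greed is good: approximating
independent sets in sparse and bounded-degree graphs, \emph{Algorithmica} 18
(1997), 145--163.

\bibitem{JO}
R.~Javadi and G.~Omidi, On a question of Erd\H{o}s and Faudree on the size
Ramsey numbers, \emph{SIAM J. Discrete Math.} 32 (2018); arXiv:1702.01299.
Theorem numbers and our description of the proof refer to the arXiv version.

\end{thebibliography}

\end{document}
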